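\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\setminus}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) \emph{#2}\par\smallskip}

\begin{document}
\title{When holes have few lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every graph whose holes have at most $k$ different lengths, and that has no induced $K_{s,s}$, has a tree decomposition whose bags have stability number bounded in terms of $k$ and $s$. If $K_{s,s}$ is not excluded, there is a tree decomposition in which every bag is dominated by a bounded number of vertices. The bounds depend neither on the lengths nor on the clique number.
\end{abstract}

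\section{Introduction}

A chordless cycle on four or more vertices is called a \emph{hole}. For $k\geq 0$, let $\cL_k$ be the class of graphs whose holes have at most $k$ different lengths. The lengths are not prescribed, and may be arbitrarily large. The class $\cL_0$ consists of the chordal graphs, which are the graphs with a tree decomposition into cliques~\cite{gavril}. We ask how much of this structure survives in $\cL_k$.

In~\cite{source} and~\cite{cook}, the graphs whose holes all have length $\ell$ are described completely for every $\ell\geq 7$. In~\cite{weissauer} and~\cite{glppr}, treewidth is bounded for sparse graphs with no long hole. In~\cite{cm}, Chudnovsky and Maier prove that the graphs of $\cL_k$ with no large clique and no large induced complete bipartite graph have bounded treewidth. This is the closest result to ours. It does not cover the large cliques from which chordal graphs, rings and blown up templates are made.

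For graphs with large cliques, treewidth is replaced by the \emph{tree-independence number}, introduced in~\cite{yolov} and~\cite{dms}, which measures a bag by its stability number. A bound on treewidth in terms of the clique number does not imply a bound on this parameter~\cite{ct}. In~\cite{dkkmmsw}, it is conjectured that the parameter is bounded for $(P_t,K_{s,s})$-free graphs. To our knowledge this was first proved by Hajebi and Spirkl~\cite{hs}, in their work on classes defined by finitely many forbidden induced subgraphs. The class $\cL_k$ is not of this kind. In~\cite{chmw}, the parameter is bounded for $K_{1,s}$-free graphs that exclude a wheel as an induced minor.

We prove two decomposition theorems, valid for every $k$. The main one, Theorem~\ref{th:main}, says that \emph{the $K_{s,s}$-free graphs of $\cL_k$ have bounded tree-independence number}. So complete bipartite graphs are the only obstruction. In particular, a graph of $\cL_k$ with no hole of length~4 has a tree decomposition in which every bag is a union of boundedly many cliques. The theorem implies the treewidth theorem of~\cite{cm}, with a bound polynomial in the clique number, and the conjecture on $(P_t,K_{s,s})$-free graphs. It also gives a polynomial time algorithm for maximum weight stable set. The other result, Theorem~\ref{th:dom}, applies to all of $\cL_k$: there is a tree decomposition in which every bag is dominated by boundedly many vertices.

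Both proofs go through one configuration, which we call a harp. Large harps have holes of many lengths, and graphs without large harps decompose. The proofs use none of the results above. Unlike the theorems of~\cite{source,cook}, ours are not constructions that generate the class, and the bounds we obtain are very large.

\section{Definitions and notation}

Graphs are finite and simple, and we identify an induced subgraph with its vertex set. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. A set $Z$ \emph{dominates} $X$ if $X\subseteq N[Z]$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. Otherwise they \emph{touch}. The largest size of a stable subset of $X$ is $\alpha(X)$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$.

Connected sets are non-empty. A \emph{path} is always an induced path. One of its ends is chosen to be its first vertex, and this orders its vertices. The \emph{length} of a path or hole is its number of edges. The \emph{position} of a vertex on a path is its distance along the path from the first vertex.

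For a family $\cF$ of non-empty sets of vertices, $\tau(\cF)$ is the minimum of $\alpha(X)$ over all sets $X$ that meet every member of $\cF$. We use the following facts without reference.
\begin{itemize}
\item Discarding the members that meet a set $X$ decreases $\tau$ by at most $\alpha(X)$.
\item If $\cF$ is partitioned into $q$ classes, then some class has $\tau\geq\tau(\cF)/q$.
\item Replacing members by non-empty subsets does not decrease $\tau$.
\end{itemize}

\section{Some tools}

\subsection{Tree decompositions}

A \emph{tree decomposition} of $G$ assigns a subset of $V(G)$, called a \emph{bag}, to every node of a tree. Every edge must have both ends in some bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The \emph{tree-independence number} of $G$ is the least $c$ such that $G$ has a tree decomposition with $\alpha(B)\leq c$ for every bag $B$.

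For $W\subseteq V(G)$, a set $X$ is \emph{$W$-balanced} if every component of $G\sm X$ contains at most $|W|/2$ vertices of $W$. It is well known that every tree decomposition has a $W$-balanced bag. The following converse is standard, see~\cite{dfgkm}.

\begin{lemma}\label{l:sep}
Let $c\geq1$. If for every stable set $W$ of $G$ there is a $W$-balanced set $X$ with $\alpha(X)\leq c$, then $G$ has tree-independence number at most $5c$.
\end{lemma}

\begin{proof}
We show by induction on $|U|$ that if $Z\subseteq U\subseteq V(G)$ and $\alpha(Z)\leq4c$, then $G[U]$ has a suitable tree decomposition with $Z$ inside a bag. If $\alpha(U)\leq 4c$, one bag suffices. Otherwise enlarge $Z$ inside $U$ until $\alpha(Z)=4c$. Let $W$ be a maximum stable subset of $Z$, and let $X$ be the intersection of $U$ with a $W$-balanced set of stability number at most $c$.

Let $D$ be a component of $G[U\sm X]$. The set $D\cup X$ contains at most $3c$ vertices of $W$, so it is a proper subset of $U$. Since $W\sm(D\cup X)$ is anticomplete to $D$, the maximality of $W$ gives $\alpha(Z\cap D)\leq3c$. So induction applies to $(Z\cap D)\cup X\subseteq D\cup X$. Attach the resulting decompositions, for all $D$, to a new bag $Z\cup X$.
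\end{proof}

\subsection{Packing small sets}

Fix $s\geq 2$. For $Z\subseteq V(G)$, let $Y(Z)$ consist of $Z$ and all vertices that have $s$ pairwise non-adjacent neighbors in $Z$. If $G$ is $K_{s,s}$-free, the common neighbors of a stable set of size $s$ have stability number less than $s$. Hence
\[
\alpha(Y(Z))\leq |Z|+s|Z|^s .
\]

We believe that a statement of the following type appears in~\cite{hs}, and we claim no novelty for it. The use of linear programming follows Alon's argument for piercing $d$-intervals~\cite{alon}.

\begin{lemma}\label{l:pack}
For all $s,r,m$ there exists $c$ with the following property. If $G$ is $K_{s,s}$-free and $\cF$ is a family of non-empty sets of at most $r$ vertices with $\tau(\cF)>c$, then $\cF$ has $m$ pairwise anticomplete members.
\end{lemma}

\begin{proof}
Let $z$ be minimum such that some weighting $y\colon V(G)\to\mathbb R_{\geq0}$ has $y(F)\geq1$ for all $F\in\cF$ and $y(I)\leq z$ for all stable sets $I$. The set $\{v: y(v)\geq 1/r\}$ meets every member of $\cF$ and has stability number at most $rz$. So $z>c/r$.

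By duality, there are weights $\mu_F\geq0$ on $\cF$ of total $z$, and weights $\sigma_I\geq0$ on stable sets of total~$1$, such that $\sum_{F\ni v}\mu_F\leq\sum_{I\ni v}\sigma_I$ for every vertex $v$. Choose $F$ at random with probability $\mu_F/z$. Summing over $v\in X$, we get
\[
\Pr[F\cap X\neq\emptyset]\leq\alpha(X)/z\qquad\text{for all }X\subseteq V(G).
\]
Set $\delta=1/(rm^2)$ and $g=2rs/\delta$. A vertex $v$ is \emph{heavy} if $F$ meets $N[v]$ with probability at least $\delta$.

Suppose that $T$ is a stable set of $g$ heavy vertices. The expected number of $t\in T$ such that $F$ meets $N[t]$ is at least $2rs$. This number is less than $rs$ whenever $F$ avoids $Y(T)$. So $2rs\leq rs+g\,\alpha(Y(T))/z$, which is false if $c$ is large enough. Hence the set of heavy vertices has stability number less than $g$.

Now choose $F_1,\dots,F_m$ independently. The probability that one of them contains a heavy vertex is at most $mg/z$, which is less than $1/2$ if $c$ is large enough. The probability that $F_j$ meets $N[v]$ for some $i<j$ and some $v\in F_i$ that is not heavy is at most $\binom m2 r\delta<1/2$. If neither event occurs, the sets are pairwise anticomplete.
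\end{proof}

\section{Harps}

For $n\geq1$, an \emph{$n$-harp} in $G$ is a triple $(P,C,S)$ such that:
\begin{enumerate}
\item $P$ is a path, and $C$ is a connected set anticomplete to $P$;
\item $S\subseteq N(P)\cap N(C)$;
\item no set of at most $n$ vertices of $P\cup S$ dominates $S$.
\end{enumerate}
The last condition holds, for instance, if $S$ is a stable set of size $n+1$ and no vertex of $P$ has two neighbors in $S$. A harp of an induced subgraph of $G$ is a harp of $G$. This section proves the following.

\begin{lemma}\label{l:harp}
For every $k$ there exists $n$ such that no graph in $\cL_k$ has an $n$-harp.
\end{lemma}

Throughout the section, $G\in\cL_k$. We do not assume that $G$ is $K_{s,s}$-free.

\subsection{Attaching vertices to paths}

The repeated halving in the next proof is borrowed from~\cite{ss}.

\begin{lemma}\label{l:five}
Let $Q_1,\dots,Q_5$ be pairwise anticomplete paths and let $S\subseteq N(Q_1)\cap\dots\cap N(Q_5)$. Then $S$ is dominated by fewer than $32(k^3+2)$ vertices of $S\cup Q_1\cup\dots\cup Q_5$.
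\end{lemma}

\begin{proof}
For $A\subseteq S$, let $\gamma(A)$ be the least number of vertices of $S\cup Q_1\cup\dots\cup Q_5$ that dominate $A$. This function is monotone and subadditive. Suppose that $\gamma(S)\geq32(k^3+2)$. For $t\in S$, let $e_i(t)$ be the position of the last neighbor of $t$ on $Q_i$. A set on which $e_i$ is constant has $\gamma\leq1$.

\claim{1}{There are $A,B\subseteq S$ with $\gamma(A),\gamma(B)\geq k^3+2$ such that for each $i$, the values of $e_i$ on one of $A,B$ are all smaller than its values on the other.}

Start with $A=B=S$ and treat $i=1,\dots,5$ in turn. Suppose that currently $\gamma(A),\gamma(B)\geq2c$. Let $\theta$ be least such that one of $\{t\in A:e_i(t)\leq\theta\}$ and $\{t\in B:e_i(t)\leq\theta\}$ has $\gamma\geq c$, say the first. The second has $\gamma\leq c$ by the minimality of $\theta$. Replace $A$ by the first set and $B$ by $\{t\in B:e_i(t)>\theta\}$. Both new sets have $\gamma\geq c$. This proves~(1).

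\medskip
Up to symmetry, $e_i$ is smaller on $A$ than on $B$ for $i=1,2,3$. Fix $a\in A$. For $t\in B\sm N[a]$ and $i\leq3$, consider the subpath of $Q_i$ from the last neighbor of $a$ to the first neighbor of $t$ at or after it. Let $x_i(t)\geq0$ be its length. Any two of these three subpaths form a hole with $a$ and $t$, of length $x_i(t)+x_j(t)+4$. The three hole lengths determine $x_1(t)$, so $x_1$ takes at most $k^3$ values. Hence $k^3$ vertices of $Q_1$ suffice to dominate $B\sm N[a]$. So $\gamma(B)\leq k^3+1$, a contradiction.
\end{proof}

A stable set $S\subseteq N(P)$ is \emph{ordered by} the path $P$ if it can be enumerated as $t_1,\dots,t_m$ so that, for $i<j$, every neighbor of $t_i$ on $P$ strictly precedes every neighbor of $t_j$ on $P$.

\begin{lemma}\label{l:order}
For every $m$ there exists $n=n(k,m)$ with the following property. If $P$ is a path and $S\subseteq N(P)$ is not dominated by at most $n$ vertices of $P\cup S$, then some stable subset of $S$ of size $m$ is ordered by a subpath of $P$.
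\end{lemma}

\begin{proof}
We may assume $m\geq10$. By Ramsey's theorem, choose $M$ such that every 2-coloring of the triples of $\{1,\dots,M\}$ has a monochromatic set of size $m+1$. Set $c=m+32(k^3+2)$, $b=2^Mc$ and $n=Mb$. For $A\subseteq S$, let $\gamma(A)$ be the least number of vertices of $P\cup S$ that dominate $A$.

Starting from the first vertex of $P$, cut off consecutive subpaths $I_1,\dots,I_M$ so that the set $S_i$ of vertices of $S$ whose first neighbor on $P$ is in $I_i$ has $\gamma(S_i)=b$. This is possible because $\gamma(S)>Mb$, and adding a vertex to $I_i$ increases $\gamma(S_i)$ by at most~1.

Classify the vertices of $S_i$ by the set of indices $j$ such that they have a neighbor in $I_j$. Some class $S'_i$ has $\gamma(S'_i)\geq c$. Let $J_i$ be its set of indices. We have $|J_i|\leq8$, since otherwise five of the corresponding subpaths are pairwise anticomplete, contrary to Lemma~\ref{l:five}.

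Color a triple $i<j<l$ according to whether $J_i$ meets $\{j,\dots,l-1\}$, and let $i_1<\dots<i_{m+1}$ be monochromatic. The answer cannot always be yes, since then $|J_{i_1}|\geq m-1\geq9$. So for $a<m$, the set $J_{i_a}$ avoids $\{i_{a+1},\dots,i_m\}$. Since $c\geq m$, we can greedily choose pairwise non-adjacent vertices $t_a\in S'_{i_a}$ for $a=1,\dots,m$. They are ordered by the union of the subpaths $I_j$ with $i_1\leq j\leq i_m$.
\end{proof}

\subsection{Attaching vertices to a connected set}

A stable set $S\subseteq N(C)$ is \emph{a caterpillar over} $C$ if there are real numbers $\lambda_t,p_t$ ($t\in S$) such that any two distinct $t,t'\in S$ are the ends of a path with interior in $C$ of length
\[
\lambda_t+\lambda_{t'}+|p_t-p_{t'}|.
\]
A set ordered by a path $P$ is a caterpillar over $P$, with the numbers $p_t$ pairwise distinct. Indeed, if $a_t$ and $b_t$ are the positions of the first and last neighbors of $t$, we may take $p_t=(a_t+b_t)/2$ and $\lambda_t=1+(a_t-b_t)/2$.

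The next lemma is a metric form of known Ramsey statements on connected sets with many attachments~\cite{davies}.

\begin{lemma}\label{l:cat}
For every $m\geq2$ there exists $m'=m'(k,m)$ with the following property. If $C$ is connected and $S\subseteq N(C)$ is a stable set of size $m'$, then some subset of $S$ of size $m$ is a caterpillar over $C$.
\end{lemma}

\begin{proof}
We may assume that $C$ is minimal subject to being connected and dominating $S$. If a vertex of $C$ has $m$ neighbors in $S$, take them, with $\lambda_t=1$ and $p_t=0$. So assume that there is no such vertex. If more than $m\cdot n(k,m)$ vertices of $S$ have a neighbor in one path of $C$, then Lemma~\ref{l:order} applies to them and we are done. So assume that there is no such path.

Take a breadth-first search tree of $G[C]$ with root $c$. Its root-to-leaf paths are induced and cover $C$, so it has at least $m'/(m\cdot n(k,m))$ leaves.

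For $w\in C\sm\{c\}$, let $B_w$ consist of $w$ and the vertices that $w$ separates from $c$ in $G[C]$. The set $B_w$ is connected, all its other vertices are descendants of $w$, and only $w$ has neighbors in $C\sm B_w$. Since $C\sm B_w$ is connected, minimality gives $t_w\in S$ with no neighbor in $C\sm B_w$. Let $L_w$ be a path from $w$ to $t_w$ in $B_w\cup\{t_w\}$. If neither of two distinct vertices $w,w'$ is a descendant of the other, then $L_w$ and $L_{w'}$ are disjoint, and the only possible edge between them is $ww'$.

When $m'$ is large enough, the tree has many leaves, so one of two cases occurs.

\smallskip\noindent\textbf{Case 1:} some vertex $z$ has $m$ children that form a clique or a stable set.

Take the vertices $t_w$ for these children $w$. The path from $t_w$ to $t_{w'}$ consists of $L_w$ and $L_{w'}$, joined by the edge $ww'$ or through $z$. So we may take $p_t=0$ for all $t$.

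\smallskip\noindent\textbf{Case 2:} some root-to-leaf path $Q$ has $3m$ vertices with a child outside~$Q$.

Choose $m$ of these children whose depths pairwise differ by at least~3. A vertex of depth $j$ has neighbors in $C$ only at depths $j-1$, $j$ and $j+1$. So the chosen vertices form a stable set ordered by $Q$, hence a caterpillar over $Q$. Extending its paths by the paths $L_w$ shows that the corresponding vertices $t_w$ form a caterpillar over $C$.
\end{proof}

\subsection{End of the proof}

We now prove Lemma~\ref{l:harp}. Let $(P,C,S)$ be an $n$-harp, with $n$ large in terms of $k$. By Lemmas~\ref{l:order} and~\ref{l:cat}, a large stable subset of $S$ is a caterpillar over $P$, with numbers $\lambda_t,p_t$ where the $p_t$ are distinct, and also a caterpillar over $C$, with numbers $\lambda'_t,p'_t$.

By the Erd\H os--Szekeres theorem, this subset contains vertices $t_1,\dots,t_m$, where $m=k^2+3$, along which $p$ is strictly increasing and $p'$ is monotone. Set $r_i=p_{t_i}+p'_{t_i}$ if $p'$ is non-decreasing, and $r_i=p_{t_i}-p'_{t_i}$ otherwise. Then $r_1<\dots<r_m$. Set $\Lambda_i=\lambda_{t_i}+\lambda'_{t_i}$.

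Since $P$ is anticomplete to $C$, for $i<j$ the two paths from $t_i$ to $t_j$ form a hole of length $h_{ij}=\Lambda_i+\Lambda_j+r_j-r_i$. For $1<j<m$, the numbers
\[
h_{1j}-h_{jm}=\Lambda_1-\Lambda_m-r_1-r_m+2r_j
\]
are distinct. This gives $k^2+1$ differences between at most $k$ hole lengths, a contradiction.\qed

\section{Proof of Theorem~\ref{th:dom}}

The next proof is Gy\'arf\'as's path argument~\cite{gyarfas}. The path may be arbitrarily long, but the absence of harps keeps the boundary of each remaining component under control.

\begin{lemma}\label{l:dom}
If $G$ has no $n$-harp, then it has a tree decomposition in which every bag is dominated by at most $n+1$ vertices of $G$.
\end{lemma}

\begin{proof}
Let $P$ be a path with last vertex $p$, and let $C$ be a component of $G\sm N[P\sm\{p\}]$ that meets $N[p]$. We prove by induction on $|C|$ that $G[N[C]]$ has a tree decomposition with $N(C)$ inside a bag, and with every bag dominated by at most $n+1$ vertices of $G$.

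If $P=\{p\}$, then $N(C)$ is empty. Otherwise $N(C)\subseteq N(P\sm\{p\})$, and $(P\sm\{p\},C,N(C))$ is not an $n$-harp. In both cases, $B=N(C)\cup(N[p]\cap C)$ is dominated by at most $n+1$ vertices.

Let $C'$ be a component of $C\sm N[p]$. It is a component of $G\sm N[P]$, and $N(C')\subseteq B$. Since $C$ is connected, some $p'\in C\cap N(p)$ has a neighbor in $C'$. Appending $p'$ to $P$ gives a path, so induction applies to $C'$. Attach the resulting decompositions to the bag $B$.

The lemma follows by starting with a one-vertex path in each component of $G$.
\end{proof}

\begin{theorem}\label{th:dom}
For every $k$ there exists $c$ such that every graph $G\in\cL_k$ has a tree decomposition in which every bag is dominated by at most $c$ vertices of $G$.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{l:harp} and~\ref{l:dom}.
\end{proof}

\section{$K_{s,s}$-free graphs that contain no harp}

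This section proves the following.

\begin{lemma}\label{l:alpha}
For all $n\geq1$ and $s\geq2$, the $K_{s,s}$-free graphs with no $n$-harp have bounded tree-independence number.
\end{lemma}

Throughout the section, $G$ is such a graph and $h=ns$. All constants depend only on $n$, $s$ and the parameters named in the statement concerned.

To turn a dominated separator into one of bounded stability number, we must deal with the vertices that no set of small stability number cuts off. We show that many pairwise non-adjacent such vertices could be joined by pairwise anticomplete paths, and so would give a harp. The difficulty is that these paths may be long, while Lemma~\ref{l:pack} applies only to small sets.

\subsection{Technical lemmas}

\begin{lemma}\label{l:spread}
Let $P$ be a path and $C$ a connected set anticomplete to $P$. Let $T\subseteq N(P)\cap N(C)$ be a stable set such that $P$ avoids $Y(T)$. Then $|T|<h$.
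\end{lemma}

\begin{proof}
Each vertex of $P\cup T$ dominates fewer than $s$ vertices of $T$, and $(P,C,T)$ is not an $n$-harp.
\end{proof}

For a vertex $u$, a \emph{$u$-path} is a path of $G\sm\{u\}$ whose first vertex is its only vertex adjacent to $u$. The next lemma says that, seen from $u$, a long path behaves like a small set.

\begin{lemma}\label{l:spot}
There exists $d$ with the following property. For every vertex $u$ and every path $Q$ anticomplete to $\{u\}$, there are a set $X(u,Q)$ and a set $\Phi(u,Q)\subseteq Q$ such that:
\begin{enumerate}
\item $\alpha(X(u,Q))\leq d$ and $1\leq|\Phi(u,Q)|\leq d$;
\item if a $u$-path avoids $X(u,Q)$ and touches $Q$, then its first vertex in $N[Q]$ is not in $Q$ and has a neighbor in $\Phi(u,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the component of $G\sm N[Q]$ that contains $u$, and set $S=N(C)$. Then $S\subseteq N(Q)$. If a $u$-path touches $Q$, its first vertex in $N[Q]$ is in $S$. For $t\in S$, let $f(t)$ be the first neighbor of $t$ on $Q$.

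We claim that the family of pairs $\{t,f(t)\}$ has only boundedly many pairwise anticomplete members. Otherwise there is a large stable set $S_0\subseteq S$ on which $f$ is injective. Set $Q_0=Q$. Suppose that $S_i\subseteq S_0$ is large and that $Q_i$ is an initial subpath of $Q$ containing $f(S_i)$.

Since $(Q_i,C,S_i)$ is not an $n$-harp, at most $n$ vertices of $Q_i\cup S_i$ dominate $S_i$. As $S_i$ is stable, we may take them in $Q_i$. So some $z_{i+1}\in Q_i$ has at least $|S_i|/n$ neighbors in $S_i$. Let $Q_{i+1}$ be the initial subpath that ends two positions before $z_{i+1}$, and set
\[
S_{i+1}=\{t\in S_i\cap N(z_{i+1}): f(t)\in Q_{i+1}\}.
\]
Then $|S_{i+1}|\geq|S_i|/n-2$, because $f$ is injective. If $S_0$ is large enough, we obtain $|S_s|\geq s$. The vertices $z_1,\dots,z_s$ are pairwise non-adjacent and adjacent to all of $S_s$, a contradiction. This proves the claim.

By Lemma~\ref{l:pack}, a set $X$ of bounded stability number meets all the pairs. We have $|X\cap Q|\leq2\alpha(X)$, and every $t\in S\sm X$ has a neighbor in $X\cap Q$. Take $X(u,Q)=X$, and let $\Phi(u,Q)$ consist of $X\cap Q$ and the first vertex of $Q$.
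\end{proof}

\subsection{Paths leaving a vertex}

In this subsection $u$ is a fixed vertex. A family of $u$-paths is \emph{tight} if its members pairwise touch. A path \emph{covers} a set $T$ if every vertex of $T$ has a neighbor in it. Lemma~\ref{l:spread} gives:
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{if $T$ is a stable set of size $h$, then the $u$-paths that cover $T$ and avoid $Y(T)$ form a tight family.}
\end{equation}

\begin{lemma}\label{l:step}
For every $c$ there exists $c'$ with the following property. If $\cF$ is tight and $\tau(\cF)>c'$, then there are $R\in\cF$ and a tight family $\cF'$ with $\tau(\cF')>c$ such that for every $P'\in\cF'$:
\begin{enumerate}
\item $P'$ is a proper initial subpath of a member of $\cF$;
\item $P'$ is disjoint from $R$ and anticomplete to the first vertex of $R$;
\item the last vertex of $P'$ has a neighbor in $R$, and no other vertex of $P'$ does.
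\end{enumerate}
\end{lemma}

\begin{proof}
For $Q\in\cF$ with first vertex $r$, set $Q^-=Q\sm\{r\}$, $\Phi_Q=\{r\}\cup\Phi(u,Q^-)$ and $X_Q=X(u,Q^-)$. If $Q^-$ is empty, take $\Phi_Q=\{r\}$ and $X_Q=\emptyset$.

Set $M=2h+2s$. Since $\Phi_Q\subseteq Q$ and $c'$ is large, Lemma~\ref{l:pack} gives $Q_1,\dots,Q_M\in\cF$ whose sets $\Phi_{Q_i}$ are pairwise anticomplete. Let $Z$ be the union of these sets and let $r_i$ be the first vertex of $Q_i$. Let $\cF_0$ consist of the members of $\cF$ that avoid $Y(Z)\cup X_{Q_1}\cup\dots\cup X_{Q_M}$. Then $\tau(\cF)-\tau(\cF_0)$ is bounded.

Consider $P\in\cF_0$. Its first vertex is adjacent to fewer than $s$ of the vertices $r_i$. By Lemma~\ref{l:spread} with $C=\{u\}$, fewer than $h$ of them have a neighbor in the rest of $P$. So there are at least $h+s$ indices $i$ such that $r_i$ is anticomplete to $P$.

For each such $i$, the path $P$ touches $Q_i^-$, because $\cF$ is tight. Let $p_i$ be its first vertex in $N[Q_i^-]$. By Lemma~\ref{l:spot}, $p_i$ is not in $Q_i$ and has a neighbor $x_i\in\Phi_{Q_i}$. The vertices $x_i$ are distinct and pairwise non-adjacent. Since $P$ avoids $Y(Z)$, each vertex of $P$ equals $p_i$ for fewer than $s$ indices.

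Sort these indices by the position of $p_i$ on $P$. Let $j$ be the $h$-th one, let $T$ be the set of the vertices $x_i$ for the first $h$ indices, and let $P'$ be the initial subpath of $P$ ending at $p_j$. Then $P'$ covers $T$. At least $s$ indices follow $j$, so $P'\neq P$. Thus $P'$ satisfies the three conditions with $R=Q_j$.

There are boundedly many possibilities for $(j,T)$. So if $c'$ is large enough, the members of $\cF_0$ that give some fixed pair $(j,T)$ form a family with $\tau>c$. Let $\cF'$ consist of their subpaths $P'$. Then $\tau(\cF')>c$, and $\cF'$ is tight by~$(*)$.
\end{proof}

\begin{lemma}\label{l:tight}
Tight families have bounded $\tau$.
\end{lemma}

\begin{proof}
Set $m=3n+4$ and suppose that $\cF_1$ is tight with $\tau(\cF_1)$ very large. Apply Lemma~\ref{l:step} repeatedly, obtaining $R_i\in\cF_i$ and $\cF_{i+1}$ for $i=1,\dots,m+1$. Write $R_i^-$ for $R_i$ without its first vertex.

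The path $R_{i+1}$ is disjoint from $R_i$, and its last vertex has a neighbor in $R_i^-$. In particular $R_i^-\neq\emptyset$ for $i\leq m$, and $R_{i+1}^-$ touches $R_i^-$ for $i<m$. For $j\geq i+2$, the path $R_j$ is a proper initial subpath of a member of $\cF_{i+1}$, so it is anticomplete to $R_i$.

Hence there is a path $P$ from $R_1^-$ to $R_m^-$ in $R_1^-\cup\dots\cup R_m^-$. It meets every $R_i^-$ with $i\leq m$, and is anticomplete to $\{u\}$.

For $i\in\{3,6,\dots,3n+3\}$, let $t_i$ be the first vertex of $R_i$ with a neighbor in $P$. It strictly precedes all vertices of $R_i\cap P$, since the first vertex of $R_i$ is not in $P$. Let $S$ be the set of these $n+1$ vertices. Let $C$ consist of $u$ and, for each of these $i$, the vertices of $R_i$ that precede $t_i$.

Then $C$ is connected and anticomplete to $P$, and $S$ is a stable subset of $N(P)\cap N(C)$. The neighbors of $t_i$ on $P$ lie in $R_{i-1}\cup R_i\cup R_{i+1}$, so no vertex of $P$ has two neighbors in $S$. Thus $(P,C,S)$ is an $n$-harp, a contradiction.
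\end{proof}

\begin{lemma}\label{l:cover}
There exists $c_0$ such that for every vertex $u$ and every stable set $T$ of size $h$, the family of $u$-paths that cover $T$ has $\tau\leq c_0$.
\end{lemma}

\begin{proof}
This follows from $(*)$, Lemma~\ref{l:tight} and the bound on $\alpha(Y(T))$.
\end{proof}

\subsection{Connecting vertices}

For a pair $e=\{u,v\}$ of non-adjacent vertices, let $\cP_e$ be the family of interiors of paths from $u$ to $v$. Its members are $u$-paths, and also $v$-paths when read backwards.

\begin{lemma}\label{l:link}
There exist $a$ and $b$ such that every stable set of size $b$ contains a pair $e$ with $\tau(\cP_e)\leq a$.
\end{lemma}

\begin{proof}
Choose $b$ large, and then $a$ large in terms of $b$. Suppose that a stable set $U_0$ of size $b$ has $\tau(\cP_e)>a$ for all its pairs $e$. Below, ``large'' means as large as required, provided that $a$ is large enough.

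\claim{1}{There are $U\subseteq U_0$ of size $n+2$ and, for each pair $e\subseteq U$, a family $\cF_e\subseteq\cP_e$ with large $\tau$ whose members are anticomplete to $U\sm e$.}

For each pair $e\subseteq U_0$, discard the members of $\cP_e$ that meet $U_0$. Classify the others by the set of vertices of $U_0\sm e$ that have a neighbor in them. Let $\cF_e$ be a class with large $\tau$, and let $Z_e$ be the corresponding set. By Lemma~\ref{l:cover}, $|Z_e|<h$.

Choose $U\subseteq U_0$ of size $n+2$ uniformly at random. The expected number of pairs $(e,w)$ with $w\in Z_e$ and $e\cup\{w\}\subseteq U$ is at most $h\binom b2\binom{n+2}3/\binom b3$. This is less than~1 when $b$ is large. This proves~(1).

\claim{2}{We can choose a member of each family $\cF_e$, $e\subseteq U$, so that the chosen paths are pairwise anticomplete.}

We treat the pairs one at a time. Let $f$ be the current pair and $E$ the set of pairs still to be treated after it. We may assume that $E\neq\emptyset$. It suffices to find $Q\in\cF_f$ and, for each $e\in E$, a subfamily of $\cF_e$ with large $\tau$ whose members are anticomplete to $Q$.

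For $e\in E$, choose $u_e\in e\sm f$ and view the members of $\cF_e$ as $u_e$-paths. By~(1), every $Q\in\cF_f$ is anticomplete to $\{u_e\}$. So we may define $\Phi_Q=\bigcup_{e\in E}\Phi(u_e,Q)$, a non-empty subset of $Q$ of bounded size. Set $M=h|E|$. By Lemma~\ref{l:pack}, there are $Q_1,\dots,Q_M\in\cF_f$ whose sets $\Phi_{Q_i}$ are pairwise anticomplete.

For each $e\in E$, discard the members of $\cF_e$ that meet $\bigcup_iX(u_e,Q_i)$. Classify the others by the set of vertices of $\bigcup_i\Phi_{Q_i}$ that have a neighbor in them. Keep a class with large $\tau$, and let $T_e$ be the corresponding set. By Lemma~\ref{l:cover}, $T_e$ meets fewer than $h$ of the sets $\Phi_{Q_i}$.

So some $\Phi_{Q_i}$ is disjoint from all the sets $T_e$. By Lemma~\ref{l:spot}, $Q_i$ is anticomplete to every path that we kept. This proves~(2).

\medskip
Write $U=\{u_0,\dots,u_{n+1}\}$. The set $U$ and the chosen paths induce a subdivision of $K_{n+2}$ in which every edge is subdivided. Let $P$ be the path formed by the subdivided edges $u_1u_2,\dots,u_nu_{n+1}$. For $1\leq i\leq n+1$, let $t_i$ be the neighbor of $u_i$ on the subdivided edge $u_0u_i$. Let $C$ be the union of these $n+1$ subdivided edges, without the vertices $u_i$ and $t_i$ for $i\geq1$. Then $(P,C,\{t_1,\dots,t_{n+1}\})$ is an $n$-harp, a contradiction.
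\end{proof}

\subsection{End of the proof}

We now prove Lemma~\ref{l:alpha}. Take $a$ and $b$ from Lemma~\ref{l:link}, and set $c=b+(n+1)a$. By Lemma~\ref{l:sep}, it suffices to show that every $W\subseteq V(G)$ has a $W$-balanced set of stability number at most $c$.

Suppose that $W$ has none. Then for every $X$ with $\alpha(X)\leq c$, a unique component $\beta(X)$ of $G\sm X$ contains more than half of $W$. If $X\subseteq X'$ and $\alpha(X')\leq c$, then $\beta(X')\subseteq\beta(X)$.

Let $H$ be the set of vertices that belong to $X\cup\beta(X)$ for every $X$ with $\alpha(X)\leq a$. Let $u,v\in H$ be distinct and non-adjacent, and let $\alpha(X)\leq a$. Both vertices are in $\beta(X\sm\{u,v\})$, so some member of $\cP_{\{u,v\}}$ avoids $X$. Hence $\tau(\cP_{\{u,v\}})>a$. By Lemma~\ref{l:link}, $\alpha(H)<b$.

Apply Lemma~\ref{l:dom} to $G\sm H$ and take a $(W\sm H)$-balanced bag. It is dominated by a set $Z\subseteq V(G)\sm H$ of size at most $n+1$. So $H\cup N[Z]$ is $W$-balanced.

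For each $v\in Z$, since $v\notin H$, there is a set $X_v$ with $\alpha(X_v)\leq a$ and $v\notin X_v\cup\beta(X_v)$. Then $\beta(X_v)$ is disjoint from $N[v]$. The set $X=H\cup\bigcup_{v\in Z}X_v$ has $\alpha(X)\leq c$. Now $\beta(X)$ is a connected set that contains more than half of $W$ and is disjoint from $H\cup N[Z]$, a contradiction.\qed

\section{Proof of Theorem~\ref{th:main}}

\begin{theorem}\label{th:main}
For all integers $k\geq0$ and $s\geq2$ there exists $c$ with the following property. If $G$ is a $K_{s,s}$-free graph whose holes have at most $k$ different lengths, then $G$ has a tree decomposition in which every bag has stability number at most $c$.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{l:harp} and~\ref{l:alpha}.
\end{proof}

The graph $K_{s,s}$ belongs to $\cL_1$ and has tree-independence number $s$~\cite{dms}. So a subclass of $\cL_k$ has bounded tree-independence number if and only if its members are $K_{s,s}$-free for some fixed $s$.

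\begin{corollary}
Fix $k$ and $s$, and let $G$ range over the $K_{s,s}$-free graphs of $\cL_k$.
\begin{enumerate}
\item The treewidth of $G$ is bounded by a polynomial in its clique number.
\item If $s=2$, then $G$ has a tree decomposition in which every bag is a union of boundedly many cliques. So its treewidth is at most linear in its clique number.
\item A maximum weight stable set of $G$ can be found in polynomial time.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $c$ be as in Theorem~\ref{th:main} and let $\omega$ be the clique number of $G$. By Ramsey's theorem, each bag has fewer than $\binom{\omega+c}{c}$ vertices. By~\cite{wagon}, a $C_4$-free graph of stability number at most $c$ is a union of at most $\binom{c+1}2$ cliques. Finally, for fixed $c$, a tree decomposition with bags of stability number at most $8c$ can be computed in polynomial time~\cite{dfgkm}. Given it, a maximum weight stable set can be found in polynomial time~\cite{dms}.
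\end{proof}

In an $n$-harp, more than $n$ vertices of $P$ have a neighbor in $S$. Contracting $C\cup S$ and suitable edges of $P$ gives a \emph{fan}, that is, a path with a universal vertex added, where the path has $n+1$ vertices. So by Lemmas~\ref{l:dom} and~\ref{l:alpha}, both theorems remain true when $\cL_k$ is replaced by the class of graphs that exclude a fixed fan as an induced minor.

The bound in Theorem~\ref{th:main} must grow at least linearly with $k$, as the Pohoata--Davies construction~\cite{pohoata} shows. Take $k+1$ pairwise anticomplete paths of length $2k$. For $0\leq i\leq k$, add a vertex $t_i$ adjacent to the vertex at position $2i$ of each path. Every hole contains at least two of the vertices $t_i$. It cannot contain $t_i$, $t_j$ and $t_l$ with $i<j<l$, since its arc from $t_i$ to $t_l$ that avoids $t_j$ would contain a neighbor of $t_j$. So the hole lengths are $8,12,\dots,4k+4$. The graph is bipartite and has a $K_{k+1,k+1}$ minor, so its tree-independence number is more than $k/2$. We do not know whether a bound polynomial in $k$ holds for fixed $s$.

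\end{document}
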